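\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newcommand{\hp}{\emptyset^{\prime}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sequences}{\mathbf{2}^{\mathbb{N}}}
\newcommand{\io}{\overset{\infty}{\exists}}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Question}{Question}

\begin{document}
\title{Weak 2-randomness in the $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
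\maketitle

\section*{Abstract}
A set $Y$ lies above a set $X$ in the $K$-degrees if, up to an additive constant, each prefix of $Y$ has at least the prefix-free complexity of the corresponding prefix of $X$. Miller and Yu proved that $n$-randomness is closed upward in this ordering, and asked whether the same is true of weak $2$-randomness. We prove that it is. The result also holds in the $C$-degrees and in the van Lambalgen degrees.

The proof rests on a characterization of weak $2$-randomness. A Martin-L\"of random set fails to be weakly $2$-random exactly when, used as an oracle, it shortens the description of the $d$-th term of some $\Delta^0_2$ sequence by $d-O(1)$ bits, for every $d$. This property can be read off from the complexities of the prefixes of the set.

We also consider the broader form of the question posed by Miller and Nies. In all three degree structures, weak $n$-randomness and Schnorr $n$-randomness are closed upward for $n\ge 2$, and computable $n$-randomness is closed upward for $n\ge 3$. In contrast, computable $2$-randomness is not closed upward in the van Lambalgen degrees. Whether it is closed upward in the $K$-degrees is left open.

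\section{Introduction}
A set of natural numbers is Martin-L\"of random if its prefixes are incompressible. This suggests regarding a set as more random the more complex its prefixes are. Following Downey, Hirschfeldt and LaForte~\cite{DHL}, one writes $X\le_K Y$ if $K(X\uh n)\le K(Y\uh n)+O(1)$. The resulting ordering is far from trivial on the random sets. Every random set has another one strictly below it~\cite{MY11}, and Liu~\cite{Liu} has recently shown that there is no maximal $K$-degree.

If $\le_K$ is to compare degrees of randomness, then the usual strengthenings of Martin-L\"of randomness should be closed upward under it. Miller and Yu~\cite{MY08} proved this for $n$-randomness, and asked about weak $2$-randomness, the property of avoiding all null $\Pi^0_2$ classes. The problem list of Miller and Nies~\cite[Question 9.2]{MN} asks more generally about weak, Schnorr and computable $n$-randomness for $n\ge 2$. Wang~\cite{W} records both questions as open in November 2026.

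Weak $2$-randomness falls outside the known methods. The argument of Miller and Yu applies to Martin-L\"of randomness relative to a random oracle. Yu~\cite{Yu} described Schnorr $2$-randomness in terms of Martin-L\"of randomness relative to low oracles, but weak $2$-randomness has no description of this kind, for any class of oracles (see~\cite{DNWY}). A random set is weakly $2$-random if and only if it computes no noncomputable $\Delta^0_2$ set, by results of Downey, Nies, Weber and Yu~\cite{DNWY} and of Hirschfeldt and Miller. However, $X\le_K Y$ does not provide a Turing reduction. For instance, if $X$ is weakly $2$-random and $A$ is noncomputable and $K$-trivial, then $X\triangle A$ has the same $K$-degree as $X$, and yet $X$ does not compute it. Miller~\cite{M} showed that $X\le_K Y$ implies $Y\le_T X'$ when $X$ is $2$-random, but a weakly $2$-random set need not be $2$-random. Finally, H\"olzl, Kr\"aling, Stephan and Wu~\cite{HKSW} characterized weak $2$-randomness by initial segment complexity. Their condition involves functions computable from the set itself, so it does not carry over from $X$ to $Y$.

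Our approach comes from the work of Bienvenu, Delle Rose and Merkle~\cite[Section 5]{BDM} on logical depth relative to a random oracle. They control the descriptions available to such an oracle by averaging over all oracles, in two ways. First, if a family of weights is summable on average, then it defines an integral test, so it is summable at every random oracle and provides that oracle with short descriptions. Second, the average of the relativized universal semimeasures is again a semimeasure, so few oracles compress a given string by much.

We use these two arguments to translate between open classes and compression. By the first, a random set that lies in a $\Sigma^0_1$ class of measure at most $2^{-d}$ saves about $d$ bits in describing an index for that class together with $d$. By the second, the oracles that save this much form a $\Sigma^0_1$ class of measure $O(2^{-d})$. A saving, unlike membership in a class, is inherited from $Y$ by every random $X\le_K Y$. The translation back to open classes is computable only in the limit, but this is enough to produce a $\Pi^0_2$ class.

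Section~\ref{sec:gain} sets up this translation. In Section~\ref{sec:w2r} we prove the main result, Theorem~\ref{thm:main}, which answers the question of Miller and Yu, and we note that the proof also applies to Demuth randomness. Section~\ref{sec:higher} treats weak $n$-randomness and Schnorr $n$-randomness. The statements about Demuth and Schnorr randomness are close to the results of~\cite{HKSW} and~\cite{Yu}, and we claim no priority for them. In Section~\ref{sec:cr} we prove closure for computable $n$-randomness with $n\ge 3$, and we show that it fails for $n=2$ in the van Lambalgen degrees. The one case of the question of Miller and Nies that we do not settle is stated in Section~\ref{sec:open}.

\section{Preliminaries}
We collect the definitions and results that we need. Those given without a reference can be found in~\cite{DH} or~\cite{N}.

Sets of natural numbers are identified with elements of $\sequences$, and strings with natural numbers. We write $X\uh n$ for the prefix of $X$ of length $n$, $[\sigma]$ for the class of sets extending $\sigma$, and $\mu$ for Lebesgue measure. The join and the symmetric difference of two sets are $X\oplus Y$ and $X\triangle Y$. We fix a computable bijective pairing function with $\langle x,t\rangle\ge t$. The symbol $\io$ means ``for infinitely many''. The relations $\le^+$, $\ge^+$ and $=^+$ hold up to an additive constant that does not depend on the quantified variables.

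Let $(\cW_e)$ be an effective list of the $\Sigma^0_1$ classes. The measure of $\cW_e$ is $\hp$-computable uniformly in $e$. Likewise, the measure of a $\Sigma^0_1(B)$ class is $B'$-computable uniformly in its index.

\subsection{Kolmogorov complexity and integral tests}
Fix a universal oracle machine $U$ that is prefix-free for every oracle. Let $K^X(x)$ be the length of a shortest $p$ with $U^X(p)=x$, and let $K^X_s(x)$ be the same quantity for computations of at most $s$ steps. We omit the empty oracle. Plain complexity is denoted by $C$.

\begin{Proposition}[Coding theorem]\label{prop:coding}
If $m:\N\to[0,\infty)$ is lower-semicomputable relative to $X$ and $\sum_x m(x)<\infty$, then $(\forall x)[K^X(x)\le^+-\log m(x)]$.
\end{Proposition}

An \emph{integral test} is a lower-semicomputable function $\Psi:\sequences\to[0,\infty]$ such that $\int\Psi\,d\mu\le 1$.

\begin{Proposition}\label{prop:integral}
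The following are equivalent: $X$ is ML-random; $(\forall n)[K(X\uh n)\ge^+ n]$; every integral test is finite at $X$.
\end{Proposition}

\subsection{Randomness notions}
A \emph{martingale} is a nonnegative function $M$ on strings with $M(\sigma0)+M(\sigma1)=2M(\sigma)$. For a \emph{supermartingale} we only require $\le$.

\begin{Definition}
Let $Z$ be an oracle.
\begin{enumerate}[(i)]
\item A \emph{$Z$-ML-test} is a uniformly $\Sigma^0_1(Z)$ sequence $(\cU_k)$ with $\mu(\cU_k)\le 2^{-k}$. It is a \emph{$Z$-Schnorr test} if these measures are uniformly $Z$-computable. A set is \emph{$Z$-ML-random} (\emph{$Z$-Schnorr random}) if it lies outside $\bigcap_k\cU_k$ for every $Z$-ML-test ($Z$-Schnorr test).
\item A set is \emph{$Z$-computably random} if every $Z$-computable martingale is bounded on its prefixes.
\item A set is \emph{$Z$-weakly $2$-random} if it belongs to no null $\Pi^0_2(Z)$ class.
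\end{enumerate}
\end{Definition}

A set is \emph{$n$-random}, \emph{Schnorr $n$-random} or \emph{computably $n$-random} if it has the corresponding property relative to $\emptyset^{(n-1)}$. For $n\ge2$, a set is \emph{weakly $n$-random} if it belongs to no null $\Pi^0_n$ class. This is equivalent to being $\emptyset^{(n-2)}$-weakly $2$-random.

\begin{Proposition}\label{prop:facts}
Let $Z$ be an oracle.
\begin{enumerate}[(i)]
\item $Z$-weak $2$-randomness implies $Z$-ML-randomness, which implies $Z$-computable randomness, which implies $Z$-Schnorr randomness. If $Z\ge_T B'$, then $Z$-Schnorr randomness implies $B$-ML-randomness.
\item Suppose that $(\cU_k)$ is uniformly $\Sigma^0_1(Z)$, with uniformly $Z$-computable measures that are $O(2^{-k})$. Then a $Z$-Schnorr random set lies in only finitely many $\cU_k$.
\item The definition of $Z$-computable randomness is unchanged if we use supermartingales, or only positive rational-valued martingales. If $X$ is not $Z$-computably random, then some positive $Z$-computable martingale tends to infinity along $X$.
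\item (van Lambalgen) $X\oplus Z$ is ML-random if and only if $Z$ is ML-random and $X$ is $Z$-ML-random.
\end{enumerate}
\end{Proposition}

\subsection{Degrees of randomness}
\begin{Definition}
We write $X\le_K Y$ if $(\forall n)[K(X\uh n)\le^+K(Y\uh n)]$, and we define $X\le_C Y$ in the same way from $C$. We write $X\le_{vL}Y$ if, for every $Z$ such that $X\oplus Z$ is ML-random, $Y\oplus Z$ is ML-random as well.
\end{Definition}

These preorders induce the \emph{$K$-degrees}, the \emph{$C$-degrees} and the \emph{van Lambalgen degrees}. Part (i) below is due to Miller and Yu~\cite{MY08}. Part (ii) follows from van Lambalgen's theorem and the theorem of Kjos-Hanssen, Miller and Solomon~\cite{KMS} that $LR$-reducibility and $LK$-reducibility coincide.

\begin{Theorem}\label{thm:vl}
\begin{enumerate}[(i)]
\item Each of $X\le_K Y$ and $X\le_C Y$ implies $X\le_{vL}Y$.
\item If $X$ is ML-random and $X\le_{vL}Y$, then $Y$ is ML-random and $(\forall x)[K^X(x)\le^+K^Y(x)]$.
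\end{enumerate}
\end{Theorem}

Thus a class that is closed upward in the van Lambalgen degrees is closed upward in the other two structures.

\section{The gain of an oracle}\label{sec:gain}
All our closure results are obtained by tracking the number of bits that an oracle saves.

\begin{Definition}
The \emph{gain} of $X$ on $x$ is $\gamma_X(x)=K(x)-K^X(x)$. For an integer $d$, let
\[
\cG(x,d)=\{X:\ \gamma_X(x)\ge d\}.
\]
\end{Definition}

By Theorem~\ref{thm:vl}, if $X$ is ML-random and $X\le_{vL}Y$, then
\begin{equation}\label{eq:inherit}
(\forall x)[\gamma_X(x)\ge^+\gamma_Y(x)].
\end{equation}

The next two lemmas are the two halves of the translation described in the introduction. The first is the standard observation that large gains are rare, in the form used in~\cite{BDM}.

\begin{Lemma}\label{lem:average}
There is a constant $c_0\in\N$ such that $\mu(\cG(x,d))\le 2^{c_0-d}$ for all $x$ and $d$. Moreover, $\cG(x,d)$ is a $\Sigma^0_1$ class, and an index for it can be computed from $x$, $d$ and $K(x)$.
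\end{Lemma}
\begin{proof}
The function $x\mapsto\int 2^{-K^X(x)}\,d\mu(X)$ is lower-semicomputable and has sum at most $1$. By the coding theorem, it is bounded by $2^{c_0-K(x)}$ for some $c_0$. On $\cG(x,d)$ the integrand is at least $2^{d-K(x)}$, so Markov's inequality gives the bound. For the second statement, note that $X\in\cG(x,d)$ if and only if $U^X(p)=x$ for some $p$ of length at most $K(x)-d$.
\end{proof}

The second lemma says that a random set obtains a large gain from every small open class that contains it.

\begin{Lemma}\label{lem:gain}
Let $Y$ be ML-random. There is a constant $c$ such that, for all $e,d\in\N$,
\[
Y\in\cW_e\ \text{ and }\ \mu(\cW_e)\le 2^{-d}\quad\Longrightarrow\quad\gamma_Y(\langle e,d\rangle)\ge d-c.
\]
\end{Lemma}
\begin{proof}
Let $\cW_e^d$ be the class obtained by enumerating $\cW_e$ for as long as the enumerated measure is at most $2^{-d}$. These classes are uniformly $\Sigma^0_1$ and $\mu(\cW^d_e)\le 2^{-d}$. If $\mu(\cW_e)\le 2^{-d}$, then $\cW_e^d=\cW_e$. Define
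\[
m^X(\langle e,d\rangle)=
\begin{cases}
2^{d-K(\langle e,d\rangle)}&\text{if } X\in\cW_e^d,\\
0&\text{otherwise,}
\end{cases}
\qquad\qquad
\Psi(X)=\sum_{e,d}m^X(\langle e,d\rangle).
\]
The function $m^X$ is lower-semicomputable uniformly in $X$, and
\[
\int\Psi\,d\mu=\sum_{e,d}2^{d-K(\langle e,d\rangle)}\mu(\cW_e^d)\le\sum_{e,d}2^{-K(\langle e,d\rangle)}\le1.
\]
So $\Psi$ is an integral test, and $\Psi(Y)<\infty$. The coding theorem relative to $Y$ now applies to $m^Y$. It gives a constant $c$ such that $K^Y(\langle e,d\rangle)\le K(\langle e,d\rangle)-d+c$ whenever $Y\in\cW_e^d$.
\end{proof}

The gain of a random set is determined by the complexities of its prefixes. The following formula goes back to the work of Miller and Yu on the $K$-degrees (see~\cite{M,MY11}). We include a proof because it yields \eqref{eq:inherit} for $\le_K$ directly, so that our main result for the $K$-degrees does not depend on Theorem~\ref{thm:vl}.

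\begin{Lemma}\label{lem:formula}
If $Y$ is ML-random, then
\[
(\forall x)\Big[K^Y(x)=^+\min_t\big(K(Y\uh\langle x,t\rangle)-\langle x,t\rangle\big)\Big].
\]
\end{Lemma}
\begin{proof}
The function $X\mapsto\sum_n 2^{n-K(X\uh n)}$ is an integral test, and so is finite at $Y$. Therefore
\[
x\mapsto\sum_t 2^{\langle x,t\rangle-K(Y\uh\langle x,t\rangle)}
\]
has a finite sum. It is lower-semicomputable relative to $Y$, and the coding theorem gives $\le^+$.

For the converse, let $\sigma$ be a string of length $n=\langle x,t\rangle$. Put $m(\sigma)=\sum_p 2^{-n-|p|}$, where $p$ ranges over the programs such that $U^\sigma(p)$ outputs $x$ after exactly $t$ steps. Such a computation reads at most $t\le n$ bits of the oracle. Hence
\[
\sum_\sigma m(\sigma)=\int\sum_{p:\,U^X(p)\downarrow}2^{-|p|}\,d\mu(X)\le 1,
\]
and so $K(\sigma)\le^+-\log m(\sigma)$. If $t$ is the running time of a shortest $Y$-program for $x$, we obtain $K(Y\uh\langle x,t\rangle)\le^+\langle x,t\rangle+K^Y(x)$.
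\end{proof}

\section{Weak 2-randomness}\label{sec:w2r}
In this section we characterize weak $2$-randomness by the gain and deduce the main theorem. We then observe that the argument adapts to Demuth randomness.

\subsection{Weak 2-randomness is closed upward}

\begin{Theorem}\label{thm:char}
For an ML-random set $Y$, the following are equivalent.
\begin{enumerate}[(i)]
\item $Y$ is not weakly $2$-random.
\item There is a function $f\le_T\hp$ such that $(\forall d)[\gamma_Y(f(d))\ge^+d]$.
\item There is a function $f\le_T\hp$ such that
\[
(\forall d)(\exists t)\big[K(Y\uh\langle f(d),t\rangle)\le^+\langle f(d),t\rangle+K(f(d))-d\big].
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
Statements (ii) and (iii) are equivalent by Lemma~\ref{lem:formula}.

Assume (i). Then $Y\in\bigcap_k\cU_k$ for a uniformly $\Sigma^0_1$ sequence with $\mu(\cU_k)\to0$. Given $d$, the oracle $\hp$ can find some $k$ with $\mu(\cU_k)\le 2^{-d}$. Let $e$ be an index for this $\cU_k$, and put $f(d)=\langle e,d\rangle$. Then (ii) holds by Lemma~\ref{lem:gain}.

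Assume (ii), say $\gamma_Y(f(d))\ge d-b$ for all $d$. Then $Y$ belongs to
\[
\cP=\bigcap_d\cG(f(d),d-b),
\]
and $\cP$ is null by Lemma~\ref{lem:average}. It remains to see that $\cP$ is a $\Pi^0_2$ class, although the classes being intersected are not presented uniformly. Let $(f_s)$ be a computable approximation to $f$, and let $R(X,d,s)$ be the computable predicate
\[
K^X_s(f_s(d))\le K_s(f_s(d))-d+b.
\]
Fix $X$ and $d$. For all large $s$ we have $f_s(d)=f(d)$, and the two approximate complexities of $f(d)$ have reached their final values. So the truth value of $R(X,d,s)$ is eventually constant, and it is eventually true exactly when $X\in\cG(f(d),d-b)$. It follows that
\[
X\in\cP\iff(\forall d)(\forall r)(\exists s\ge r)\,R(X,d,s).
\]
Thus $Y$ lies in a null $\Pi^0_2$ class.
\end{proof}

Condition (iii) mentions $Y$ only through upper bounds on the numbers $K(Y\uh n)$. This is what the question of Miller and Yu requires.

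\begin{Theorem}\label{thm:main}
Let $X$ be weakly $2$-random. If $X\le_K Y$, then $Y$ is weakly $2$-random. The same holds if $X\le_C Y$, or merely $X\le_{vL}Y$.
\end{Theorem}
\begin{proof}
Suppose that $X\le_K Y$. Since $X$ is ML-random, so is $Y$. If $Y$ were not weakly $2$-random, then it would satisfy Theorem~\ref{thm:char}(iii) for some $f$. Then $X$ would satisfy the same condition with the same $f$, which is a contradiction.

If $X\le_{vL}Y$, then $Y$ is ML-random by Theorem~\ref{thm:vl}, and \eqref{eq:inherit} shows that condition (ii) passes from $Y$ to $X$. This also covers the case $X\le_C Y$.
\end{proof}

\subsection{A digression on Demuth randomness}
A function is \emph{$\omega$-c.e.} if it has a computable approximation with a computable bound on the number of changes at each argument. A \emph{Demuth test} is a sequence $(\cW_{g(d)})$ such that $g$ is $\omega$-c.e.\ and $\mu(\cW_{g(d)})\le2^{-d}$. A set is \emph{Demuth random} if it lies in only finitely many components of each Demuth test. It is \emph{weakly Demuth random} if it lies outside some component of each. Both properties imply ML-randomness.

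\begin{Theorem}\label{thm:demuth}
An ML-random set $Y$ fails to be Demuth random if and only if
\[
(\io d)[\gamma_Y(f(d))\ge^+d]
\]
for some $\omega$-c.e.\ function $f$. The same equivalence holds for weak Demuth randomness, with $\forall$ in place of $\io$. In particular, both notions are closed upward in the van Lambalgen degrees.
\end{Theorem}
\begin{proof}
Given a Demuth test $(\cW_{g(d)})$ that $Y$ fails, put $f(d)=\langle g(d),d\rangle$ and apply Lemma~\ref{lem:gain}.

Conversely, suppose that $\gamma_Y(f(d))\ge d-b$ for infinitely many $d$, or for all $d$, where $b\in\N$ and $f_s(d)$ changes at most $h(d)$ times for a computable $h$. The value $f(d)$ can be computed from $d$ and the actual number of changes. Hence $K(f(d))\le H(d)$ for some computable $H$. The approximation
\[
\big(f_s(d),\ \min\{H(d),K_s(f_s(d))\}\big)
\]
converges to $(f(d),K(f(d)))$ and changes at most $(h(d)+1)(H(d)+1)$ times. By Lemma~\ref{lem:average}, the classes $\cG(f(d+b+c_0),d+c_0)$ therefore form a Demuth test. The set $Y$ lies in infinitely many of them, or in all of them, respectively. The last statement follows from \eqref{eq:inherit}.
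\end{proof}

\section{Randomness relative to complete oracles}\label{sec:higher}
An oracle that computes $\hp$ can carry out the translation of Section~\ref{sec:gain} by itself. We record this in the following form.

\begin{Lemma}\label{lem:transfer}
Let $X$ be ML-random and $X\le_{vL}Y$. There are a constant $a$ and $\Sigma^0_1$ classes $\cV(e,d)$, with indices computable from $\hp$, such that for all $e,d\in\N$:
\begin{enumerate}[(i)]
\item $\mu(\cV(e,d))\le2^{a-d}$;
\item if $Y\in\cW_e$ and $\mu(\cW_e)\le2^{-d}$, then $X\in\cV(e,d)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:gain} and \eqref{eq:inherit}, there is a constant $b$ such that $\gamma_X(\langle e,d\rangle)\ge d-b$ whenever the hypothesis of (ii) holds. Put $\cV(e,d)=\cG(\langle e,d\rangle,d-b)$ and apply Lemma~\ref{lem:average}.
\end{proof}

\begin{Theorem}\label{thm:complete}
Let $Z\ge_T\hp$. Then $Z$-weak $2$-randomness and $Z$-Schnorr randomness are closed upward in the van Lambalgen degrees.
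\end{Theorem}
\begin{proof}
Let $X\le_{vL}Y$, where $X$ has one of the two properties. In either case $X$ is ML-random, so Lemma~\ref{lem:transfer} applies.

Suppose that $Y\in\bigcap_k\cU_k$, where $(\cU_k)$ is uniformly $\Sigma^0_1(Z)$ and $\mu(\cU_k)\to0$. Write $\cU_k=\bigcup_{\tau\in S_k}[\tau]$, with $S_k$ prefix-free and uniformly $Z$-c.e. Let $e_\tau$ be an index for $[\tau]$, and put
\[
\cV_k=\bigcup_{\tau\in S_k}\cV(e_\tau,|\tau|).
\]
These classes are uniformly $\Sigma^0_1(Z)$, each contains $X$, and $\mu(\cV_k)\le2^a\mu(\cU_k)$. So $X$ is not $Z$-weakly $2$-random.

Now suppose that $Y\in\bigcap_k\cU_k$ for a $Z$-Schnorr test $(\cU_k)$. Since $Z$ computes $\mu(\cU_k)$, it can write $\cU_k$ as a union of clopen classes $\cC_{k,j}$, $j\in\N$, with $\mu(\cC_{k,j})\le2^{-k-j}$. Let $\cC_d$ be the union of the $\cC_{k,j}$ with $k+j\in\{2d,2d+1\}$. Then $Y$ lies in infinitely many $\cC_d$, and
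\[
\mu(\cC_d)\le(4d+3)4^{-d}\le2^{-d}\qquad\text{for } d\ge5.
\]
Each $\cC_d$ is clopen, so it equals $\cW_{g(d)}$ for a $Z$-computable function $g$. Hence $X$ lies in infinitely many of the classes $\cV(g(d),d)$. Their indices and their measures are uniformly $Z$-computable, because $Z\ge_T\hp$. By Proposition~\ref{prop:facts}(ii), $X$ is not $Z$-Schnorr random.
\end{proof}

\begin{Corollary}
For every $n\ge2$, weak $n$-randomness and Schnorr $n$-randomness are closed upward in the $K$-degrees, the $C$-degrees and the van Lambalgen degrees.
\end{Corollary}
\begin{proof}
Weak $2$-randomness is covered by Theorem~\ref{thm:main}. In the other cases, apply Theorem~\ref{thm:complete} with $Z=\emptyset^{(n-2)}$ or $Z=\emptyset^{(n-1)}$.
\end{proof}

\section{Computable randomness}\label{sec:cr}
Computable randomness depends on the order in which bits are revealed, and Lemma~\ref{lem:transfer} does not respect this order. We show that the difficulty can be overcome with the oracle $\emptyset''$. We then show that, in the van Lambalgen degrees, it cannot be overcome with $\hp$.

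\subsection{Computable $n$-randomness is closed upward for $n\ge3$}
We need the following result of Miller~\cite{M}, combined with the fact that $X'\equiv_T X\oplus\hp$ for $2$-random $X$.

\begin{Proposition}\label{prop:miller}
If $X$ is $2$-random and $(\forall x)[K^X(x)\le^+K^Y(x)]$, then $Y\le_TX\oplus\hp$.
\end{Proposition}

For completeness, we recall why it holds. The main theorem of~\cite{M} gives $K^X(n)\ge^+K(n)$ for infinitely many $n$. For all $n$ we have $K^X(Y\uh n)\le^+K^Y(Y\uh n)\le^+K(n)$. By Chaitin's counting theorem relative to $X$, the set $Y$ is thus a path of an $X'$-computable tree whose width is bounded at infinitely many levels. Hence $Y\le_T X'$.

The next lemma pulls a martingale back along a Turing reduction. Pulling back by conditional expectation is a familiar technique, see for example~\cite{BMRSS}. Here we must also deal with the possibility that early bits of $X$ influence arbitrarily late bits of $Y$.

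\begin{Lemma}\label{lem:pullback}
Let $Z\ge_TB'$. Suppose that $X$ is $Z$-computably random, that $Y\le_TX\oplus B$, and that $Y$ is $Z$-Schnorr random. Then $Y$ is $Z$-computably random.
\end{Lemma}
\begin{proof}
Let $\Phi$ be a monotone $B$-computable map from strings to strings with $\Phi(X)=Y$. Here $\Phi(A)$ denotes the finite or infinite sequence $\bigcup_n\Phi(A\uh n)$. For strings $\sigma$ and $\tau$, put
\[
p_\sigma(\tau)=2^{|\tau|}\,\mu\{A\in[\sigma]:\ \Phi(A)\succeq\tau\}.
\]
Each $p_\sigma$ is a supermartingale. The values $p_\sigma(\tau)$ are uniformly lower-semicomputable relative to $B$, and hence uniformly $Z$-computable. For every $\ell$,
\begin{equation}\label{eq:mass}
\sum_{|\tau|=\ell}2^{-\ell}p_\sigma(\tau)\le2^{-|\sigma|}.
\end{equation}

\medskip\noindent
\emph{Claim 1: There are $Z$-computable strictly increasing sequences $(\ell_k)$ and $(n_k)$ such that, with $\varepsilon_k=2^{-n_k-k}$, the following hold for almost all $k$:
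\begin{enumerate}[(a)]
\item $|\Phi(X\uh n_k)|\ge\ell_k$;
\item $p_\sigma(Y\uh\ell)\le p_\sigma(Y\uh\ell_{k+1})+\varepsilon_k$ for all $\sigma$ of length $n_k$ and all $\ell\ge\ell_{k+1}$.
\end{enumerate}}

Let $\ell_0=0$. Given $\ell_k$, consider for each $n$ the class
\[
\{A:\ |\Phi(A)|\ge\ell_k>|\Phi(A\uh n)|\}.
\]
It is $\Sigma^0_1(B)$, and its measure tends to $0$ as $n$ grows. So $Z$ can find a value $n_k$, larger than the previous ones, for which the measure is below $2^{-k}$. Call the resulting class $\cD_k$.

Next, let $L>\ell_k$ be a candidate for $\ell_{k+1}$. Using $Z$, compute rationals $r(\sigma,\tau)$ within $\varepsilon_k/3$ of $p_\sigma(\tau)$, for all $|\sigma|=n_k$ and $|\tau|=L$. Consider the class
\[
\big\{A:\ (\exists\sigma\in\mathbf{2}^{n_k})(\exists\ell\ge L)\big[p_\sigma(A\uh\ell)>r(\sigma,A\uh L)+2\varepsilon_k/3\big]\big\}.
\]
It is $\Sigma^0_1(B)$, and $Z$ can find an index for it and compute its measure. Each of its members satisfies $p_\sigma(A\uh\ell)>p_\sigma(A\uh L)+\varepsilon_k/3$ for some $\sigma\in\mathbf{2}^{n_k}$ and $\ell\ge L$. These finitely many supermartingales converge almost everywhere, so the measure tends to $0$ as $L$ grows. Let $\ell_{k+1}$ be a value of $L$ for which $Z$ finds the measure to be below $2^{-k}$. Call the resulting class $\cE_k$.

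Both $(\cD_k)$ and $(\cE_k)$ are $Z$-Schnorr tests. So $X\notin\cD_k$ and $Y\notin\cE_k$ for almost all $k$, which gives (a) and (b). This proves Claim 1.

\medskip
Suppose for a contradiction that a positive $Z$-computable martingale $N$ tends to infinity along $Y$. For a string $\rho$ of length $n_{k+2}$, define $w_k(\rho)$ as follows. If $|\Phi(\rho)|<\ell_{k+2}$, let $w_k(\rho)=0$. Otherwise, put $\sigma=\rho\uh n_k$, $\eta=\Phi(\rho)\uh\ell_{k+2}$ and $\tau=\eta\uh\ell_{k+1}$, and let
\[
w_k(\rho)=\frac{N(\eta)}{N(\tau)}\cdot\min\Big\{1,\ \frac{p_\sigma(\tau)+\varepsilon_k}{p_\sigma(\eta)}\Big\}.
\]
In the second case $p_\sigma(\eta)>0$, as witnessed by $[\rho]$. So the $w_k$ are uniformly $Z$-computable.

\medskip\noindent
\emph{Claim 2: For each $\sigma$ of length $n_k$, the average of $w_k$ over the extensions of $\sigma$ of length $n_{k+2}$ is at most $1+2^{-k}$.}

\medskip
The extensions $\rho$ that yield a given $\eta$ have total measure at most $2^{-|\eta|}p_\sigma(\eta)$. Using the martingale property of $N$ and then \eqref{eq:mass}, we obtain
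\begin{align*}
\sum_{\rho\succeq\sigma}2^{-|\rho|}w_k(\rho)
&\le\sum_{|\tau|=\ell_{k+1}}\big(p_\sigma(\tau)+\varepsilon_k\big)\sum_{\eta\succeq\tau,\ |\eta|=\ell_{k+2}}2^{-|\eta|}\frac{N(\eta)}{N(\tau)}\\
&=\sum_{|\tau|=\ell_{k+1}}2^{-|\tau|}\big(p_\sigma(\tau)+\varepsilon_k\big)
\ \le\ 2^{-n_k}+\varepsilon_k.
\end{align*}
Multiplying by $2^{n_k}$ proves Claim 2.

\medskip\noindent
\emph{Claim 3: Some $Z$-computable supermartingale is unbounded along $X$.}

\medskip
Let (a) and (b) hold for all $k\ge i$. For $j\in\{i,i+1\}$, we define a function $M_j$. It equals $1$ on strings of length at most $n_j$. For $k=j,j+2,j+4,\dots$ and $n_k<|\xi|\le n_{k+2}$, let
\[
M_j(\xi)=\frac{M_j(\xi\uh n_k)}{1+2^{-k}}\cdot 2^{|\xi|-n_{k+2}}\sum_{\rho\succeq\xi,\ |\rho|=n_{k+2}}w_k(\rho).
\]
By Claim 2, $M_j$ is a supermartingale, and it is $Z$-computable. By (a) and (b),
\[
w_k(X\uh n_{k+2})=\frac{N(Y\uh\ell_{k+2})}{N(Y\uh\ell_{k+1})}\qquad\text{for all } k\ge i.
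\]
Multiplying these equations for $i\le k<i+2m$ gives
\[
M_i(X\uh n_{i+2m})\cdot M_{i+1}(X\uh n_{i+2m+1})\ \ge\ \frac{N(Y\uh\ell_{i+2m+1})}{N(Y\uh\ell_{i+1})}\cdot\prod_{k\ge0}\frac1{1+2^{-k}}.
\]
The right-hand side tends to infinity with $m$. So one of $M_i$ and $M_{i+1}$ is unbounded along $X$. This proves Claim 3, which contradicts the assumption on $X$.
\end{proof}

\begin{Theorem}\label{thm:cr3}
If $Z\ge_T\emptyset''$, then $Z$-computable randomness is closed upward in the van Lambalgen degrees. In particular, for $n\ge3$, computable $n$-randomness is closed upward in the $K$-degrees and the $C$-degrees.
\end{Theorem}
\begin{proof}
Let $X$ be $Z$-computably random and $X\le_{vL}Y$. By Proposition~\ref{prop:facts}(i), $X$ is $2$-random. So $Y\le_TX\oplus\hp$, by Theorem~\ref{thm:vl} and Proposition~\ref{prop:miller}. By Theorem~\ref{thm:complete}, $Y$ is $Z$-Schnorr random. Now apply Lemma~\ref{lem:pullback} with $B=\hp$.
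\end{proof}

\subsection{A counterexample for computable 2-randomness}
We now show that $\emptyset''$ cannot be replaced by $\hp$ in Theorem~\ref{thm:cr3}. The set $X$ will be a join $W\oplus R$, where $R$ is very random and $W$ has very short $\hp$-programs that take a long time to settle. The set $Y$ will be $R$ with a few zeros written at the times when these programs settle. A martingale can profit from these zeros. An ML-test that captures $Y$, on the other hand, can be turned into one that captures $X$, because the compressibility of $W$ pays for the overwritten bits.

The first part of the following lemma is the relativized form of a known fact, see Lathrop and Lutz~\cite{LL}. The second part is another instance of averaging over a random oracle.

\begin{Lemma}\label{lem:W}
There is a computably $2$-random set $W$ such that $K^{\hp}(W\uh n)\le n/6$ for infinitely many $n$. Moreover, $W\oplus R$ is computably $2$-random for almost every $R$.
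\end{Lemma}
\begin{proof}
List, not necessarily effectively, the positive rational-valued $\hp$-computable martingales as $N_0,N_1,\dots$. We build $W$ as the union of strings $\sigma_j$, with $\sigma_0$ empty. Suppose that $\sum_{i<j}\delta_iN_i(\sigma_j)<1$. Choose a rational $\delta_j>0$ so small that $M=\sum_{i\le j}\delta_iN_i$ satisfies $M(\sigma_j)<1$. Extend $\sigma_j$ by repeatedly appending the least bit that does not increase $M$. The resulting infinite sequence is $\hp$-computable, so it has a prefix $\sigma_{j+1}$, longer than $\sigma_j$, with $K^{\hp}(\sigma_{j+1})\le|\sigma_{j+1}|/6$. Along $W$, each $N_i$ is eventually below $1/\delta_i$. Hence $W$ is as required.

Suppose that the second statement fails. There are only countably many $\hp$-computable martingales, so one of them, say $N$, tends to infinity along $W\oplus R$ for a class of $R$ of positive measure. The function
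\[
\overline N(\sigma)=2^{-|\sigma|}\sum_{|\rho|=|\sigma|}N(\sigma\oplus\rho)
\]
is a $\hp$-computable martingale. By Fatou's lemma it tends to infinity along $W$, which is a contradiction.
\end{proof}

\begin{Theorem}\label{thm:counter}
There are sets $X\le_{vL}Y$ such that $X$ is computably $2$-random and $Y$ is not.
\end{Theorem}
\begin{proof}
Let $(\hp_s)$ be a computable enumeration of $\hp$. Let $F(q,s)$ be the output of $U$ on input $q$ with oracle $\hp_s$ if this computation halts within $s$ steps, and the empty string otherwise. We may assume that $|F(q,s)|\le s$. Let $t(q)$ be the least $s$ from which $F(q,\cdot)$ is constant, if there is one. Let $t(q,n)$ be the least $s\le n$ such that $F(q,\cdot)$ is constant on $[s,n]$.

The function $t(q,n)$ is computable, and it equals $t(q)$ when $n\ge t(q)$. The relation $t(q)\le n$ is $\Pi^0_1$, and so is decidable from $\hp$. If $U^{\hp}(q)$ halts, then $t(q)$ is defined and $F(q,n)=U^{\hp}(q)$ for all $n\ge t(q)$.

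Take $W$ from Lemma~\ref{lem:W}, and take $R$ such that $X=W\oplus R$ is computably $2$-random. There are infinitely many programs $q$ for which $U^{\hp}(q)$ is a prefix of $W$ of length at least $6|q|$. Choose nonempty such programs $q_0,q_1,\dots$ with $|q_{j+1}|\ge t(q_j)+3|q_j|$. Put
\[
I_j=\big[\,t(q_j),\ t(q_j)+3|q_j|\,\big),\qquad Y=R\setminus\bigcup_jI_j.
\]
Since $t(q_j)\ge6|q_j|$, the numbers $|q_j|$ and $t(q_j)$ are strictly increasing. Also, $I_i\subseteq[0,|q_j|)$ whenever $i<j$.

\medskip\noindent
\emph{Claim 1: $Y$ is not computably $2$-random.}

\medskip
For a string $q$, let $N_q$ be the martingale that starts with capital $1$, stakes all its capital on $0$ at each of the $3|q|$ positions starting from $t(q)$, and makes no other bets. If $t(q)$ is undefined, it never bets. These martingales are uniformly $\hp$-computable, and $N_q(\tau)\le2^{|\tau|}$. Hence $N=\sum_q4^{-|q|}N_q$ is a $\hp$-computable martingale. It reaches a value of at least $2^{|q_j|}$ along $Y$, for every $j$. This proves Claim 1.

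\medskip\noindent
\emph{Claim 2: There are uniformly computable clopen classes $\cV(\tau)$ such that $\mu(\cV(\tau))\le2^{1-|\tau|}$ for all $\tau$, and $X\in\cV(\tau)$ for all $\tau\prec Y$.}

\medskip
Let $n=|\tau|$. A set $A\oplus B$ belongs to $\cV(\tau)$ if either $B\uh n=\tau$, or there is a nonempty string $q$ such that
\begin{itemize}
\item $F(q,n)$ is a prefix of $A$ of length at least $6|q|$, and
\item $B\uh n$ agrees with $\tau$ outside $[0,|q|)\cup[\,t(q,n),\ t(q,n)+3|q|\,)$.
\end{itemize}
Only strings with $|q|\le n/6$ can qualify, so these classes are uniformly computable and clopen. A string $q$ of length $k$ contributes measure at most $2^{-6k}\cdot2^{4k-n}$. Therefore
\[
\mu(\cV(\tau))\le2^{-n}\Big(1+\sum_{k\ge1}2^k\cdot2^{-2k}\Big)=2^{1-n}.
\]
Now let $\tau=Y\uh n$. If there is no $j$ with $t(q_j)\le n$, then $R\uh n=\tau$. Otherwise, take the largest such $j$. Then $F(q_j,n)=U^{\hp}(q_j)$ and $t(q_j,n)=t(q_j)$, and $R\uh n$ differs from $\tau$ only inside $[0,|q_j|)\cup I_j$. In both cases $X\in\cV(\tau)$. This proves Claim 2.

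\medskip\noindent
\emph{Claim 3: $X\le_{vL}Y$.}

\medskip
Let $Z$ be any oracle, and suppose that $Y\in\bigcap_k\cU_k$ for a $Z$-ML-test $(\cU_k)$. Let $S_k$ be uniformly $Z$-c.e.\ prefix-free sets generating the $\cU_k$. By Claim 2, the classes $\bigcup_{\tau\in S_{k+1}}\cV(\tau)$ form a $Z$-ML-test, and each of them contains $X$. Thus $Y$ is $Z$-ML-random whenever $X$ is. Claim 3 follows by van Lambalgen's theorem, and the proof is complete.
\end{proof}

\section{An open question about computable 2-randomness}\label{sec:open}
One case of the question of Miller and Nies is not decided by our results.

\begin{Question}
Is computable $2$-randomness closed upward in the $K$-degrees?
\end{Question}

By Theorem~\ref{thm:counter}, a positive answer must use more about $\le_K$ than the inequality \eqref{eq:inherit}. There are also constraints on a negative answer. Suppose that $X\le_KY$, where $X$ is computably $2$-random and $Y$ is not. Then $Y$ is Schnorr $2$-random by Theorem~\ref{thm:complete}. Hence, by Lemma~\ref{lem:pullback} with $Z=\hp$, there is no low set $B$ such that $Y\le_TX\oplus B$. In particular, $Y$ cannot be computable from $X$, nor can it be of the form $X\triangle A$ with $A$ $K$-trivial.

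\end{document}
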